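\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Sampling triangle-free graphs above the critical density]{An elementary approach to sampling triangle-free graphs \\ above the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenssen, Perkins, Potukuchi, and Simkin proved that for $p\ge Cn^{-1/2}$ one can efficiently sample from $G(n,p)$ conditioned on being triangle-free, and approximate the probability of this event. We give a simpler, self-contained proof.

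Given a bipartition, our sampler updates each pair of vertices by tossing a coin and checking for a triangle and for a degree bound. We analyze it with one coupling, without the cluster expansion or any algorithm for the hard-core model. We also prove the structure theorem that reduces the problem to a fixed bipartition, by adding one vertex at a time. This needs neither \L uczak's theorem nor hypergraph containers. The only estimates we quote for the main theorem are the Chernoff bounds.
\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

Write $\cT=\cT(n)$ for the family of triangle-free graphs on $[n]$, $\mu_p$ for the law of $G(n,p)$, and $\mu_{\cT,p}$ for $\mu_p$ conditioned on $\cT$. By a theorem of Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR}, a sample from $\mu_{\cT,1/2}$ is bipartite with high probability. Osthus, Pr\"omel, and Taraz~\cite{OPT} showed that this persists down to $p$ of order $\sqrt{\log n/n}$. \L uczak~\cite{Luczak} showed that a cut containing most of the edges survives further, down to $p=Cn^{-1/2}$. At that density the edges missed by the cut, called \emph{defects}, are numerous and interact with one another.

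The asymptotics of $\log\mu_p(\cT)$ have recently been determined for all $p=\Theta(n^{-1/2})$~\cite{JPPSreplica,KwanPham}. Sampling from $\mu_{\cT,p}$, or finding $\mu_p(\cT)$ to within a constant factor, requires much finer information. Jenssen, Perkins, Potukuchi, and Simkin~\cite{JPPS} solved both problems on either side of the critical window. For $p\le cn^{-1/2}$ with $c<1/\sqrt2$, a short coupling argument shows that the Glauber dynamics mixes rapidly. For $p\ge Cn^{-1/2}$ this chain is slow, and most of~\cite{JPPS} is devoted to a different algorithm. The purpose of this paper is to give a simpler proof of that high-density theorem.

Call $\hat Z$ an \emph{$\eps$-relative approximation} to $Z$ if $|\log(\hat Z/Z)|\le\eps$.

\begin{theorem}
\label{thmMain}
There are constants $C,\gamma>0$ with the following property. For $Cn^{-1/2}\le p<1$ and $\eps\ge e^{-\gamma pn}$, each of the following tasks is performed by a randomized algorithm whose running time is polynomial in $n$ and $1/\eps$.
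\begin{enumerate}
\item Compute a number that, with probability at least $2/3$, is an $\eps$-relative approximation to $\mu_p(\cT)$.
\item Generate a graph in $\cT$ whose law is within total variation distance $\eps$ of $\mu_{\cT,p}$.
\end{enumerate}
\end{theorem}

We may increase $C$ so that $C\ge1/\gamma$, and then every $\eps\ge e^{-\sqrt n}$ is allowed. Thus Theorem~\ref{thmMain} contains \cite[Theorem~1.3]{JPPS}, and it permits smaller $\eps$ when $p\gg n^{-1/2}$. The proof also yields the slow mixing theorem \cite[Theorem~1.2]{JPPS} in a few lines (Corollary~\ref{corSlow}). We do not revisit the low-density result.

\subsection{Techniques}

We keep the first step of~\cite{JPPS}, which originates in work of Jenssen, Perkins, and Potukuchi~\cite{JPP}. The measure $\mu_{\cT,p}$ is approximated by a mixture over bipartitions, where in each component every vertex has at most a small multiple of $1/p$ defects. One must show that the components can be sampled and that the approximation is accurate. Our proofs of both facts differ from the earlier ones.

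In~\cite{JPPS} the edges crossing the bipartition are summed out, leaving a measure on defect graphs whose weights are hard-core partition functions. Its Glauber dynamics is analyzed with the cluster expansion and a tree--graph inequality, and every step is simulated by calling an approximate counting algorithm. We instead keep the crossing edges in the state of the chain, so that the updates are trivial. The obstacle is that when two copies of this chain are coupled, a disagreement on a defect creates on the order of $np^2$ disagreements on crossing edges. In the other direction, however, a crossing edge affects a defect only if it supplies the only common neighbor of its ends. This is so rare that a weighted Hamming distance contracts. To prove that it is rare, we update the crossing pairs first, so that common neighbors are produced by fresh coins.

For the accuracy of the mixture, \cite{JPPS} quotes a structure theorem from~\cite{JPP}. That theorem builds on \L uczak's theorem, used with the exponential error bound given by hypergraph containers~\cite{BMS}, and on the methods of~\cite{OPT,BMSW}. We prove what is needed directly. The main observation is that the partition function $Z_n$ of triangle-free graphs is log-convex in $n$, by the Cauchy--Schwarz inequality. A crude estimate for $Z_n$ therefore gives a good lower bound on $Z_n/Z_{n-1}$, and this controls the neighborhood of \emph{every} vertex. A deterministic argument then finds the bipartition.

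Several ingredients are borrowed. Coupling after a burn-in is due to Dyer and Frieze~\cite{DF} and is also used in~\cite{JPPS}. Weighted distances for systematic scans appear in~\cite{DGJ}, and the reduction from counting to sampling is that of~\cite{JVV}. Running a local chain inside one phase has been studied for other models, for example in~\cite{GS,GalSte}. Counting graphs vertex by vertex with graph containers is the method of Kleitman and Winston~\cite{KW}, and Lemma~\ref{lemContainers} is a standard form of their lemma (see also~\cite{Sap}). We combine it with the maximum degree proof of Mantel's theorem (see~\cite{Furedi}). The log-convexity argument is a counting analogue of Zykov's symmetrization~\cite{Zykov}. The passage from a minimum degree bound to a bipartition is in the spirit of~\cite{AES} and its sparse version~\cite{ABKR}.

\subsection{Open questions}

We have not tried to optimize $C$, and our value is very large. Theorem~\ref{thmMain} also inherits from~\cite{JPPS} a lower bound on $\eps$, because the mixture ignores graphs with exceptional vertices.

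\begin{question}
Does Theorem~\ref{thmMain} hold for all $\eps>0$? Does it hold for every $C$ above the phase transition?
\end{question}

\subsection{Organization}

Section~\ref{secPrelim} fixes notation and records two consequences of the Chernoff bounds. Section~\ref{secOverview} describes the algorithm and deduces Theorem~\ref{thmMain} from two propositions, which are proved in Sections~\ref{secMix} and~\ref{secStructure}. Section~\ref{secSlow} treats slow mixing.

\section{Preliminaries}
\label{secPrelim}

\subsection{Notation}

We identify a graph with its edge set. For vertex sets $X,Y$, let $N(X)$ be the union of the neighborhoods of the vertices of $X$, and let $e(X,Y)$ be the number of ordered pairs $(x,y)\in X\times Y$ such that $xy$ is an edge. In running times, an arithmetic operation or a toss of a biased coin counts as one step.

Put $\lam=p/(1-p)$ and $\Lam=1+\lam=1/(1-p)$, so that $\Lam\ge e^p$. The \emph{weight} of a family of sets (of edges or of vertices) is the sum of $\lam^{|S|}$ over its members $S$. Thus the subsets of an $m$-set have weight $\Lam^m$. Let $Z_m$ be the weight of $\cT(m)$. Then
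\[
\mu_{\cT,p}(G)=\lam^{|G|}/Z_n\quad(G\in\cT),\qquad \mu_p(\cT)=\Lam^{-\binom n2}Z_n\,.
\]

We fix a small constant $\eta>0$, put $\delta=\eta^3/8$, and then take $C$ sufficiently large. We always assume $Cn^{-1/2}\le p<1$. In particular $n>C^2$ is large, and polynomial factors can be absorbed into bounds of the form $e^{-\Omega(pn)}$. Set
\[
D=\frac1{100p}\,,\qquad\text{and note that}\qquad D+1\le\sqrt n\le\eta pn\,.
\]

\subsection{Tail bounds and edge distribution}

Let $S$ be a sum of independent random variables with values in $[0,1]$, and let $t>0$ and $0<\tau\le1$. The Chernoff bounds state that
\[
\P(S\ge\E S+t)\le\exp\Big(-\frac{t^2}{2\E S+2t/3}\Big),\qquad \P\big(S\le(1-\tau)\E S\big)\le e^{-\tau^2\E S/2}\,.
\]
To allow $p$ close to $1$, we restate the second bound as
\begin{equation}
\label{eqLowerTail}
\P\big(\Bin(m,p)\le(1-\tau)pm\big)\le\Lam^{-\tau^3m/6}\,.
\end{equation}
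Indeed, if $\log\Lam\le2/\tau$ then $p\ge\log\Lam/(1+\log\Lam)\ge\frac\tau3\log\Lam$, and the Chernoff bound applies. Otherwise we use that at least $\tau m$ trials must fail, which has probability at most $2^m\Lam^{-\tau m}\le\Lam^{-\tau m/2}$.

\begin{lemma}
\label{lemEdges}
Let $G$ be $G(n,p)$ conditioned to lie in a nonempty family that is closed under deleting edges. Then $G$ can be coupled to be a subgraph of $G(n,p)$. Moreover, with probability $1-e^{-\Omega(pn)}$ the following hold for all $X,Y\subseteq[n]$.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} If $|X|\ge pn/10$, then $e(X,Y)\le p|X|(|Y|+\eta n)$.
\item\label{E2} If $|Y|\le12\eta n$, then at most $D$ vertices have $pn/10$ or more neighbors in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given all other pairs, a pair is an edge with probability $p$ or $0$. Revealing the pairs one at a time therefore gives the coupling. Both properties pass to subgraphs, so it suffices to prove them for $G(n,p)$. The Chernoff bound for $e(X,Y)/2$ gives
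\[
\P\big(e(X,Y)\ge p|X|(|Y|+\tau n)\big)\le e^{-\tau^2pn|X|/6}\,.
\]
A failure of \ref{E1} is an event of this form with $\tau=\eta$ and $p|X|\ge C^2/10$, and there are $2^n$ choices of $Y$. A failure of \ref{E2} gives such an event with $\tau=1/20$ and $p|X|>1/100$, and there are at most $(e/(12\eta))^{12\eta n}$ choices of $Y$. As $\eta$ is small and $C$ is large, in both cases the number of choices of $Y$ is at most $e^{\tau^2pn|X|/12}$. So each property fails with probability at most $\sum_{k\ge1}n^ke^{-\tau^2pnk/12}=e^{-\Omega(pn)}$.
\end{proof}

\section{Overview of the algorithm}
\label{secOverview}

An ordered partition $(A,B)$ of $[n]$ is \emph{balanced} if $|A|,|B|\ge0.45n$. A pair of vertices is \emph{inner} if it lies inside $A$ or inside $B$, and \emph{crossing} otherwise. Let $\cT_{A,B}$ be the family of triangle-free graphs in which each vertex lies in at most $D$ inner edges, and let $Z_{A,B}$ be its weight. Let $\pi_{A,B}$ be $\mu_p$ conditioned on $\cT_{A,B}$. For a set $F$ of inner pairs, let $\pi_F$ be $\pi_{A,B}$ conditioned on all inner edges lying in $F$.

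We sample from $\pi_F$ as follows. An \emph{$A$-round} uses a fresh graph $\Gamma\sim G(n,p)$ as its supply of coins. To \emph{update} a pair $e$, delete it if it is present, and then insert it if $e\in\Gamma$ and the resulting graph lies in $\cT_{A,B}$. The round has two stages.
\begin{enumerate}
\item For each $b\in B$ in turn, update the pairs $ab$ with $a\in A$. We call these pairs \emph{column~$b$}.
\item Update the pairs of $F$ that lie inside $A$.
\end{enumerate}
A \emph{$B$-round} is the same with $A$ and $B$ exchanged, and the chain alternates between the two. An update resamples one pair from its conditional law under $\pi_F$, so $\pi_F$ is stationary. A round takes time $O(n^3)$.

\begin{prop}
\label{propMix}
Let $(A,B)$ be balanced, let $F$ be any set of inner pairs, and let $0<\eps<1/2$. From any initial graph in the support of $\pi_F$, such as the empty graph, the chain is within total variation distance $\eps$ of $\pi_F$ after $O(\log n\log(1/\eps))$ rounds.
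\end{prop}

Let $Z^*$ be the sum of $Z_{A,B}$ over all balanced ordered partitions. Let $\nu$ be the law of the graph obtained by choosing $(A,B)$ with probability $Z_{A,B}/Z^*$ and then sampling from $\pi_{A,B}$.

\begin{prop}
\label{propMixture}
We have $\|\nu-\mu_{\cT,p}\|_{TV}\le e^{-\Omega(pn)}$ and $|\log(Z^*/2Z_n)|\le e^{-\Omega(pn)}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We may assume $\eps\le1$. Choose $\gamma$ so that both errors in Proposition~\ref{propMixture} are at most $e^{-\gamma pn}/4\le\eps/4$.

Fix a balanced partition, list its inner pairs as $e_1,e_2,\dots$, and let $F_i=\{e_1,\dots,e_i\}$. The graphs with no inner edges have weight $\Lam^{|A||B|}$, so by telescoping
\[
Z_{A,B}=\Lam^{|A||B|}\prod_i q_i^{-1},\qquad\text{where } q_i=\pi_{F_i}(e_i\notin G)\,.
\]
If $p\le1/100$ then $q_i\ge1-p\ge0.99$, and otherwise $D<1$ and $q_i=1$. By Proposition~\ref{propMix} and the Chernoff bounds, polynomially many runs of the chain estimate $q_i$ to within $\eps/(100n^2)$, with failure probability at most $\eps/(100n^3)$. The value $Z_{A,B}$ depends only on $|A|$. So with probability at least $1-\eps/100$ we obtain $(\eps/100)$-relative approximations $\hat Z_a$ to it for all admissible sizes $a=|A|$.

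For (1), output $\frac12\Lam^{-\binom n2}\sum_a\binom na\hat Z_a$. For (2), choose $a$ with probability proportional to $\binom na\hat Z_a$, choose a uniformly random $a$-set $A$, and sample from $\pi_{A,B}$ to within $\eps/4$ using Proposition~\ref{propMix}. The output is within $\eps/2$ of $\nu$, and hence within $\eps$ of $\mu_{\cT,p}$.
\end{proof}

\section{Sampling for a fixed partition}
\label{secMix}

In this section we prove Proposition~\ref{propMix}. We state everything for $A$-rounds; the case of $B$-rounds is symmetric.

Call a pair \emph{open} in a graph if its ends have no common neighbor. Call a graph \emph{tame} if each vertex lies in at most $pn$ crossing edges. Since $|A|,|B|\le0.55n$, the graph $\Gamma$ is tame with probability $1-e^{-\Omega(pn)}$. If it is, then so is the graph at the end of the round.

\subsection{Most crossing pairs are open}

\begin{lemma}
\label{lemOpen}
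Suppose that $\Gamma$ and the graph $G$ at the start of a round are both tame. Then at each vertex, all but at most $n/25$ of the crossing pairs are open throughout the first stage.
\end{lemma}

\begin{proof}
If a crossing pair $vw$ is ever not open, then $v$ is joined to $w$ by a path made of an inner edge of $G$ and a crossing edge of $G\cup\Gamma$, in some order. At most $2\cdot D\cdot2pn=n/25$ such paths start at $v$.
\end{proof}

We note a consequence that will be used in Section~\ref{secStructure}.

\begin{cor}
\label{corMinDeg}
With probability $1-e^{-\Omega(pn)}$, a sample from $\pi_{A,B}$ has minimum degree at least $pn/3$.
\end{cor}

\begin{proof}
Run one round from $G\sim\pi_{A,B}$, so that the result also has law $\pi_{A,B}$. By the coupling in Lemma~\ref{lemEdges}, both $G$ and $\Gamma$ are tame with probability $1-e^{-\Omega(pn)}$. In that case at least $0.4n$ crossing pairs at any vertex $v$ are open when updated. Each such pair is inserted with probability $p$, independently of the past. So, outside the event that tameness fails, $v$ ends with degree less than $pn/3$ with probability at most $\P(\Bin(\lceil0.4n\rceil,p)<pn/3)=e^{-\Omega(pn)}$.
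\end{proof}

\subsection{Few inner pairs are free}

Call a pair inside $A$ \emph{free} in a given round if it is not an edge at the start of the round, and its ends have no common neighbor in $B$ after the first stage. Only a free pair can become a new edge inside $A$. Put
\[
\kappa=np^2\ge C^2,\qquad L=\frac1{200\kappa p}\,.
\]

\begin{lemma}
\label{lemFree}
Suppose that $p\le1/100$ and that a round starts from a tame graph $G$. With probability at least $1-n^{-10}$, for all $a\in A$ and $w\in B\cup\{a\}$, at most $L$ vertices $u\in N_\Gamma(w)\cap A$ form a free pair with $a$.
\end{lemma}

\begin{proof}
Let $k=\lfloor L\rfloor+1$. Fix $a$, $w$, and a $k$-set $U\subseteq A\setminus\{a\}$ containing no neighbor of $a$ in $G$. Condition on the event $U\subseteq N_\Gamma(w)$, which has probability $p^k$. For $b\in B\setminus\{w\}$, say that column $b$ \emph{succeeds} if it makes $b$ a common neighbor of $a$ and some vertex of $U$. Let $m_b$ be the number of $u\in U$ for which $ab$ and $ub$ are both open just before column $b$ is updated.

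For each such $u$, consider the event that $\Gamma$ contains $ab$ and $ub$, but no other pair $vb$ of the column with $v\in U\cup N_G(a)\cup N_G(u)$. These $m_b$ events are disjoint. Given the past, each has probability at least
\[
p^2(1-p)^{k+2D}\ge p^2\big(1-p(L+1+2D)\big)\ge p^2/2\,.
\]
On this event $ab$ and $ub$ stay open while the column is updated, because $au\notin G$, and so both are inserted. Hence, given the past, column $b$ fails with probability at most $e^{-m_bp^2/2}$. Conditioning on one column at a time gives
\[
\E\Big[\mathbf 1_{\{\text{no column succeeds}\}}\exp\Big(\frac{p^2}2\sum_bm_b\Big)\Big]\le1\,.
\]
If $\Gamma$ is tame, then $\sum_bm_b\ge k(|B|-1-2n/25)\ge kn/3$ by Lemma~\ref{lemOpen}. So the conditional probability that $\Gamma$ is tame and all pairs $au$ with $u\in U$ are free is at most $e^{-k\kappa/6}$.

Now take a union bound over $a$, $w$ and $U$. Since $enp/k\le enp/L=200e\kappa^2$ and $\kappa$ is large, the probability that $\Gamma$ is tame and the conclusion fails is at most
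\[
n^2\binom nkp^ke^{-k\kappa/6}\le n^2\big(200e\kappa^2e^{-\kappa/6}\big)^k\le n^2e^{-k\kappa/7}\,.
\]
This is enough, because $k\kappa\ge\max\{np^2,1/(200p)\}\ge n^{1/3}/200$.
\end{proof}

\subsection{Proof of Proposition~\ref{propMix}}

If $p>1/100$ then $D<1$, there are no inner edges, and one round gives an exact sample. So assume $p\le1/100$. Run two copies of the chain from arbitrary initial graphs, using the same $\Gamma$ in each round. It suffices to show that they agree after $t_0=2\lceil25\log n\rceil$ rounds with probability at least $1/2$. Indeed, they then agree after $jt_0$ rounds with probability at least $1-2^{-j}$, and we may start one copy from $\pi_F$.

\medskip\noindent\emph{Burn-in.} Let $\mathcal G$ be the event that, for both copies and in each of the $t_0$ rounds,
\begin{itemize}
\item $\Gamma$ is tame;
\item at each vertex, at most $\log n$ of the inner edges present at the start of the round lie in $\Gamma$;
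\item from the second round on, the conclusion of Lemma~\ref{lemFree} holds.
\end{itemize}
The probability that $j$ of the inner edges at a given vertex lie in $\Gamma$ is at most $(Dp)^j/j!\le1/j!$. Together with Lemma~\ref{lemFree}, this gives $\P(\mathcal G)\ge1-n^{-9}$.

Suppose that $\mathcal G$ holds, and consider one copy in an $A$-round that is at least the fourth round. Let $J$ be the graph on $A$ formed by the edges present at the start of the round and the free pairs in $\Gamma$. We claim that $J$ has maximum degree at most $D$. If $L<1$ this holds because $\Gamma$ contains no free pairs. If $L\ge1$ then $p\le n^{-1/3}$. The previous $A$-round left all degrees inside $A$ at most $L+\log n$, so $J$ has maximum degree at most $2L+\log n\le D$, as claimed.

Every pair inside $A$ that lies in $\Gamma$ and is open when updated belongs to $J$. So the degree bound is never invoked: \emph{an updated pair is inserted if and only if it is open and lies in $\Gamma$.} Moreover, every edge inside $A$ that is present at some time during the round belongs to $J$.

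\medskip\noindent\emph{Counting disagreements.} At the start of such a round, suppose that the copies differ on $x$ crossing pairs, $y$ pairs inside $A$, and $z$ pairs inside $B$. At its end the numbers are $x'$, $y'$ and $z$. Call a pair \emph{contested} if it is open in exactly one copy when it is updated. Let $s_1$ and $s_2$ be the numbers of contested pairs in the two stages. On $\mathcal G$, an updated pair ends in disagreement exactly when it is contested and lies in $\Gamma$. Whether a pair is contested is decided before its coin is read, so
\begin{equation}
\label{eqCoins}
\E x'\le p\,\E s_1+n^{-7},\qquad \E y'\le p\,\E s_2+n^{-7}\,.
\end{equation}

A contested pair $e$ forms a triangle with two edges $f,g$ of one copy, where $f$ is missing from the other copy, in which $e$ is open. So $f$ is a disagreement at the start or at the end of the round, and $f$ and $g$ determine $e$. We count the possibilities, assuming $\mathcal G$.

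Suppose that $e$ is crossing. If $f$ is crossing, then $g$ is one of at most $2D$ inner edges meeting $f$. If $f$ is inner, then $g$ is one of at most $4pn$ crossing edges meeting $f$. Thus
\begin{equation}
\label{eqS1}
s_1\le2D(x+x')+4pn(y+z)\,.
\end{equation}

Suppose that $e$ lies inside $A$. If $f$ is inner, then $g$ is one of at most $2D$ edges of $J$ meeting $f$. Otherwise $f=ab$ is one of the $x'$ new crossing disagreements, $g=ub$ lies in $\Gamma$, and $e=au$. The pair $e$ is not an edge of the copy containing $f$ and $g$. So either $e$ is one of the $y$ old disagreements, or $e$ is free in the other copy. In the latter case Lemma~\ref{lemFree} leaves at most $L$ choices of $u$ for each $f$. Thus
\begin{equation}
\label{eqS2}
s_2\le2D(y+y')+y+Lx'\,.
\end{equation}

\medskip\noindent\emph{Contraction.} Put $\tilde x=x/(5\kappa)$ and $\tilde x'=x'/(5\kappa)$. Substitute \eqref{eqS1} and \eqref{eqS2} into \eqref{eqCoins}, using $2Dp=0.02$, $p\le0.01$ and $Lp=1/(200\kappa)$. After rearranging, we obtain
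\[
\E\tilde x'\le\E[0.03\tilde x+y+z]+O(n^{-7}),\qquad \E y'\le0.04\,\E[y+\tilde x']+O(n^{-7})\,.
\]
Define the distance between the copies before the round to be $\Phi=\tilde x+2y+4z$. The sides exchange roles in the next round, so the distance before that round is $\Phi'=\tilde x'+2z+4y'$. Then
\[
\E\Phi'\le\E[0.04\tilde x+1.32y+3.16z]+O(n^{-7})\le0.8\,\E\Phi+O(n^{-7})\,.
\]
The distance never exceeds $2n^2$, so after round $t_0$ its expectation is $O(n^{-7})$. It is at least $1/(5n)$ whenever the copies differ. By Markov's inequality, they differ with probability $O(n^{-6})$, which is less than $1/2$. \qed

\section{Proof of Proposition~\ref{propMixture}}
\label{secStructure}

Let $H$ be a graph on at most $n$ vertices. Call a set of vertices \emph{sparse} if it induces a subgraph of maximum degree at most $\sqrt n$, and let $\rho(H)$ be the largest size of a sparse set. Let $M$ be the weight of the subsets of $[n]$ of size at most $\sqrt n$. Since $\lam\sqrt n\ge C$,
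\begin{equation}
\label{eqM}
M\le(\lam\sqrt n)^{\sqrt n}(1+n^{-1/2})^n\le(e\lam\sqrt n)^{\sqrt n}\le\Lam^{\delta^2n/4}\,.
\end{equation}
The last step holds because Bernoulli's inequality gives $\Lam^{\delta^2\sqrt n/4}\ge(\delta^2\lam\sqrt n/8)^2$.

\subsection{Adding one vertex at a time}

A triangle-free graph $H$ stays triangle-free after adding a vertex if and only if the new neighborhood is independent in $H$. For $T\subseteq V(H)$, let $U(T)=V(H)\setminus N(T)$, and let $K(T)$ be the set of vertices of $U(T)$ with at most $\sqrt n$ neighbors in $U(T)$. The set $K(T)$ is sparse.

\begin{lemma}
\label{lemContainers}
Every independent set $I$ of $H$ has a subset $T$ with $|T|\le\sqrt n$ and $I\subseteq K(T)$. In particular, the independent sets of $H$ have weight at most $M\Lam^{\rho(H)}$.
\end{lemma}

\begin{proof}
Start with $T=\emptyset$, and while $I\not\subseteq K(T)$, add a vertex of $I\setminus K(T)$ to $T$. Since $I$ is independent, we always have $I\subseteq U(T)$. So each step removes more than $\sqrt n$ vertices from $U(T)$, and there are at most $\sqrt n$ steps. For the weight, sum over $T$ and then over $I\setminus T\subseteq K(T)$.
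\end{proof}

\begin{lemma}
\label{lemRatio}
With probability $1-e^{-\Omega(pn)}$, a graph $G\sim\mu_{\cT,p}$ satisfies $|\rho(G)-n/2|\le\delta n$. Moreover, $Z_n/Z_{n-1}\ge\Lam^{(1/2-\delta)n}$.
\end{lemma}

\begin{proof}
Let $m\le n$. To build a graph in $\cT(m)$ with $\rho=r$, choose a sparse $r$-set $W$ and add the vertices one at a time, beginning with those of $W$. A vertex of $W$ has at most $\sqrt n$ earlier neighbors, so it contributes a factor of at most $M$ to the weight. Any later vertex chooses an independent set in the graph built so far, which has $\rho\le r$, so it contributes at most $M\Lam^r$. These graphs therefore have weight at most $2^nM^n\Lam^{r(m-r)}$.

By \eqref{eqM}, $(n+1)2^nM^n\le\Lam^{\delta^2n^2/2}$. Summing over $r$ gives the first of the bounds
\begin{equation}
\label{eqCrude}
Z_m\le\Lam^{m^2/4+\delta^2n^2/2},\qquad Z_n\ge\Lam^{n^2/4-1},
\end{equation}
and the second comes from the subgraphs of a largest complete bipartite graph. Summing instead over $|r-n/2|>\delta n$ with $m=n$, we see that these values of $\rho(G)$ have probability at most $\Lam^{1-\delta^2n^2/2}$. This proves the first claim.

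For $H\in\cT(m-1)$, let $i(H)$ be the weight of its independent sets. Adding to $H$ either one vertex or two nonadjacent vertices shows that
\[
Z_m=\sum_H\lam^{|H|}i(H),\qquad Z_{m+1}\ge\sum_H\lam^{|H|}i(H)^2\,.
\]
By the Cauchy--Schwarz inequality $Z_m^2\le Z_{m-1}Z_{m+1}$, so $Z_m/Z_{m-1}$ is nondecreasing in $m$. Taking $j=\lceil\delta n\rceil$ and using \eqref{eqCrude}, we conclude that
\[
\frac{Z_n}{Z_{n-1}}\ge\Big(\frac{Z_n}{Z_{n-j}}\Big)^{1/j}\ge\Lam^{n/2-j/4-(1+\delta^2n^2/2)/j}\ge\Lam^{(1/2-\delta)n}\,.\qedhere
\]
\end{proof}

Thus the last vertex contributes nearly as much weight as Lemma~\ref{lemContainers} allows. We use this to rule out atypical neighborhoods.

\begin{lemma}
\label{lemVertex}
With probability $1-e^{-\Omega(pn)}$, every vertex $v$ of $G\sim\mu_{\cT,p}$ satisfies
\begin{equation}
\label{eqVertex}
|N(v)|\ge(1/2-\eta)pn\qquad\text{and}\qquad|N(N(v))|\le(1/2+\eta)n\,.
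\end{equation}
\end{lemma}

\begin{proof}
Fix $v$, and write $H=G-v$ and $I=N(v)$. If \eqref{eqVertex} fails, then $I$ is \emph{bad} in $H$, meaning that $|I|<(1/2-\eta)pn$ or $|U(I)|<(1/2-\eta)n$. Let $m=\lfloor(1/2+\delta)n\rfloor\ge n/2$. By Lemma~\ref{lemRatio} we need only consider graphs $H$ with $\rho(H)\le m$.

Fix such an $H$. Write a bad independent set as $I=T\cup J$, with $T$ as in Lemma~\ref{lemContainers} and $J=I\setminus T$. Then $J$ lies in $K=K(T)$, and $|K|\le m$. We bound the weight of the possible sets $J$ for a given $T$.

If $|I|<(1/2-\eta)pn$, then $|J|\le(1-2\eta)pm$. By \eqref{eqLowerTail}, these sets $J$ have weight at most
\[
\Lam^m\,\P\big(\Bin(m,p)\le(1-2\eta)pm\big)\le\Lam^{m-\eta^3n/2}\,.
\]

Suppose instead that $|U(I)|<(1/2-\eta)n$. As $K$ is disjoint from $N(T)$, we have $K\setminus N(J)\subseteq U(I)$, and so $|K\setminus N(J)|\le m-\eta n$. Fix an ordering of $K$. Scanning $K$ forwards or backwards, call a vertex \emph{forced} if it has a neighbor in $J$ that was scanned earlier. Every vertex of $K\cap N(J)$ is forced in at least one direction. So in one of the two directions the number of unforced vertices is at most
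\[
\tfrac12\big(|K|+|K\setminus N(J)|\big)\le m-\eta n/2\,.
\]
Forced vertices are not in $J$. Hence $J$ is determined by this direction and the binary string recording which of the successive unforced vertices lie in $J$. The string has $|J|$ ones, and we may pad it with zeros to length $\lfloor m-\eta n/2\rfloor$. These sets $J$ therefore have weight at most $2\Lam^{m-\eta n/2}$.

Summing over $T$ and recalling that $\eta^3=8\delta$, the bad independent sets of $H$ have weight at most $3M\Lam^{m-4\delta n}$. Now sum over $H$. By \eqref{eqM} and Lemma~\ref{lemRatio}, the probability that $\rho(H)\le m$ and $I$ is bad is at most
\[
\frac{Z_{n-1}}{Z_n}\cdot3M\Lam^{m-4\delta n}\le3\Lam^{-\delta n}\,.
\]
A union bound over $v$ finishes the proof.
\end{proof}

\subsection{Finding the partition}

The next two lemmas are deterministic.

\begin{lemma}
\label{lemExists}
Suppose that $G\in\cT$ satisfies \ref{E1}, \ref{E2} and $\rho(G)\ge(1/2-\delta)n$, and that \eqref{eqVertex} holds at every vertex. Then $G\in\cT_{A,B}$ for some balanced partition $(A,B)$.
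\end{lemma}

\begin{proof}
Call a sparse set of size at least $(1/2-6\eta)n$ a \emph{half}. For a half $W$, let $W^*$ be the set of vertices with at least $pn/10$ neighbors in $W$. The sets $W$ and $W^*$ are disjoint, and each vertex of $W$ has at least $(1/2-2\eta)pn$ neighbors outside $W$. We claim that \emph{$G[W^*]$ has maximum degree at most $D$, and $W^*$ is again a half.}

Let $v\in W^*$, and apply \ref{E1} to $X=N(v)\cap W$ and $Y=N(X)\setminus W$. Since $e(X,Y)\ge(1/2-2\eta)pn|X|$, we get $|Y|\ge(1/2-3\eta)n$. As $Y\subseteq N(N(v))$, it follows from \eqref{eqVertex} that $N(N(v))\cap W$ has at most $4\eta n$ vertices. Every neighbor of $v$ in $W^*$ has at least $pn/10$ neighbors in this small set. By \ref{E2}, $v$ has at most $D$ neighbors in $W^*$.

For the size of $W^*$, let $R=[n]\setminus(W\cup W^*)$ and count the edges leaving $W$. By \ref{E1} and the bound $|W|\ge0.4n$,
\[
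(1/2-2\eta)pn|W|\le e(W,W^*)+\frac{pn}{10}|R|\le p|W|\Big(|W^*|+\eta n+\frac{|R|}4\Big)\,.
\]
Substituting $|R|\le(1/2+6\eta)n-|W^*|$ gives $|W^*|\ge(1/2-6\eta)n$, which proves the claim.

Now let $W_0$ be a largest sparse set, and put $W_{i+1}=W_i^*$ and $R_i=[n]\setminus(W_i\cup W_{i+1})$. A vertex of $R_{i+1}$ has fewer than $pn/10$ neighbors in each of $W_i$ and $W_{i+1}$, so it has at least $pn/10$ neighbors in $R_i$. Since $|R_0|\le12\eta n$, property \ref{E2} gives $|R_1|\le D<pn/10$, and hence $R_2=\emptyset$. So $(A,B)=(W_2,W_3)$ is the required partition.
\end{proof}

\begin{lemma}
\label{lemUnique}
If $G$ satisfies \ref{E1} and has minimum degree at least $pn/3$, then $[n]$ has at most one unordered partition into two sparse sets.
\end{lemma}

\begin{proof}
Two such partitions $(A,B)$ and $(A',B')$ divide $[n]$ into four cells. Call $A\cap A'$ opposite to $B\cap B'$, and $A\cap B'$ opposite to $B\cap A'$. Each vertex has at least $pn/3-2\sqrt n\ge0.3pn$ neighbors in the cell opposite its own. So if a cell $Y$ is nonempty, its opposite $X$ has at least $0.3pn$ vertices, and \ref{E1} gives $|Y|\ge(0.3-\eta)n>n/4$. Hence some cell is empty, and so is its opposite. This means that the partitions coincide.
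\end{proof}

\begin{proof}[Proof of Proposition~\ref{propMixture}]
Let $h(G)$ be the number of balanced ordered partitions with $G\in\cT_{A,B}$, so that $\nu(G)=h(G)\lam^{|G|}/Z^*$. Let $\cU=\{G\in\cT:h(G)=2\}$. Lemmas~\ref{lemEdges} and~\ref{lemRatio}--\ref{lemUnique} show that $\mu_{\cT,p}(\cU)\ge1-e^{-\Omega(pn)}$. Lemma~\ref{lemEdges}, Corollary~\ref{corMinDeg} and Lemma~\ref{lemUnique} give the same bound for each $\pi_{A,B}(\cU)$, and hence for $\nu(\cU)$. The measures $\nu$ and $\mu_{\cT,p}$ coincide when conditioned on $\cU$, and $Z^*\nu(\cU)=2Z_n\,\mu_{\cT,p}(\cU)$. Both claims follow.
\end{proof}

\section{Slow mixing}
\label{secSlow}

The following consequence is not needed for Theorem~\ref{thmMain}. The Glauber dynamics resamples a uniformly random pair at each step. The bottleneck we use is of the same kind as in \cite[Section~7]{JPPS}.

\begin{cor}
\label{corSlow}
For $Cn^{-1/2}\le p<1$, the mixing time of the Glauber dynamics for $\mu_{\cT,p}$ is at least $e^{\Omega(pn)}$.
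\end{cor}

\begin{proof}
For each balanced unordered partition, let $\cS_{A,B}$ consist of the graphs in $\cT_{A,B}$ that satisfy \ref{E1} and have minimum degree at least $pn/3$. By Section~\ref{secStructure}, these classes cover all of $\cT$ except a set of measure $\xi\le e^{-\Omega(pn)}$. Since $D+1\le\sqrt n$, Lemma~\ref{lemUnique} shows that graphs from different classes differ in at least two edges. By symmetry, each class has measure at most $2/\binom n{|A|}$, so some union $\cS$ of classes has measure between $1/4$ and $1/2$.

The chain can leave $\cS$ only by entering the exceptional set, so the stationary flow $Q$ out of $\cS$ is at most $\xi$. For any set $\cS$ of measure at most $1/2$, the mixing time is at least $\mu_{\cT,p}(\cS)/(4Q)$ by the bottleneck ratio bound \cite[Chapter~7]{LP}. Here this is at least $1/(16\xi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKR}
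P.~Allen, J.~B\"ottcher, Y.~Kohayakawa, and B.~Roberts.
Triangle-free subgraphs of random graphs.
\emph{Combin. Probab. Comput.}, 27:141--161, 2018.

\bibitem{AES}
B.~Andr\'asfai, P.~Erd\H{o}s, and V.~T. S\'os.
On the connection between chromatic number, maximal clique and minimal degree of a graph.
\emph{Discrete Math.}, 8:205--218, 1974.

\bibitem{BMS}
J.~Balogh, R.~Morris, and W.~Samotij.
Independent sets in hypergraphs.
\emph{J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{BMSW}
J.~Balogh, R.~Morris, W.~Samotij, and L.~Warnke.
The typical structure of sparse $K_{r+1}$-free graphs.
\emph{Trans. Amer. Math. Soc.}, 368:6439--6485, 2016.

\bibitem{DF}
M.~Dyer and A.~Frieze.
Randomly coloring graphs with lower bounds on girth and maximum degree.
\emph{Random Structures Algorithms}, 23:167--179, 2003.

\bibitem{DGJ}
M.~Dyer, L.~A. Goldberg, and M.~Jerrum.
Dobrushin conditions and systematic scan.
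\emph{Combin. Probab. Comput.}, 17:761--779, 2008.

\bibitem{EKR}
P.~Erd\H{o}s, D.~J. Kleitman, and B.~L. Rothschild.
Asymptotic enumeration of $K_n$-free graphs.
In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo II}, pages 19--27, 1976.

\bibitem{Furedi}
Z.~F\"uredi.
A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity.
\emph{J. Combin. Theory Ser. B}, 115:66--71, 2015.

\bibitem{GalSte}
A.~Galanis and D.~\v{S}tefankovi\v{c}.
Low-temperature sampling via equilibrium disagreements.
arXiv:2611.08416, 2026.

\bibitem{GS}
R.~Gheissari and A.~Sinclair.
Low-temperature Ising dynamics with random initializations.
In \emph{Proceedings of STOC}, 2022.

\bibitem{JPP}
M.~Jenssen, W.~Perkins, and A.~Potukuchi.
On the evolution of structure in triangle-free graphs.
\emph{Adv. Math.}, 480, 2025. arXiv:2312.09202.

\bibitem{JPPS}
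M.~Jenssen, W.~Perkins, A.~Potukuchi, and M.~Simkin.
Sampling and counting triangle-free graphs near the critical density.
arXiv:2410.22951, 2024. Extended abstract in \emph{Proceedings of FOCS}, 2024.

\bibitem{JPPSreplica}
M.~Jenssen, W.~Perkins, A.~Potukuchi, and M.~Simkin.
The replica symmetric solution for hypergraph independent sets in the critical regime.
arXiv:2610.10433, 2026.

\bibitem{JVV}
M.~R. Jerrum, L.~G. Valiant, and V.~V. Vazirani.
Random generation of combinatorial structures from a uniform distribution.
\emph{Theoret. Comput. Sci.}, 43:169--188, 1986.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{KwanPham}
M.~Kwan and H.~T. Pham.
Nonlinear lower-tail large deviations at criticality.
arXiv:2610.10233, 2026.

\bibitem{LP}
D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}.
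American Mathematical Society, second edition, 2017.

\bibitem{Luczak}
T.~\L uczak.
On triangle-free random graphs.
\emph{Random Structures Algorithms}, 16:260--276, 2000.

\bibitem{OPT}
D.~Osthus, H.~J. Pr\"omel, and A.~Taraz.
For which densities are random triangle-free graphs almost surely bipartite?
\emph{Combinatorica}, 23:105--150, 2003.

\bibitem{Sap}
A.~A. Sapozhenko.
On the number of independent sets in extenders.
\emph{Discrete Math. Appl.}, 11:155--161, 2001.

\bibitem{Zykov}
A.~A. Zykov.
On some properties of linear complexes.
\emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
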